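# A short proof of the socket-width lower bound for tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austrin, Kaski, and Kubjas proved that evaluating a multilinear map by a tensor network costs at least the *socket-width* of the map. From this they derived lower bounds for homomorphism counting, the Kruskal operator, the determinant, and the permanent. We reprove these results in full from one observation: a contraction of cost $c$ is itself a decomposition of the tensor of the map into $c$ products. The general theorem then takes two short paragraphs, and it needs no normal form for networks or executions.

The same argument bounds the rank of three-way flattenings, which is a stronger conclusion. In particular, it gives a lower bound of $n^{\omega v/3}$ for counting $v$-cliques. When $3$ divides $v$, this matches the known upper bound without assuming $\omega=2$.

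## 1 Introduction

A lower bound for a model of computation should answer a plain question:

> Which property of a function forces every algorithm in the model to be slow?

For tensor networks, Austrin, Kaski, and Kubjas [2] gave an answer in terms of matrix rank. The purpose of this paper is to derive their answer directly from the definition of the model.

### 1.1 Multilinear maps and tensor networks

A tensor network writes a multilinear map $A$ as a sum of products. Each factor is an entry of an input or of a constant tensor, and any number of factors may share an index. The network is evaluated by *contractions*, each of which multiplies some tensors and sums over the indices that are no longer needed. A contraction costs the number of assignments to the indices it involves. The *cost* $c(A)$ is the cost of the most expensive contraction, minimized over all networks for $A$ and all orders of evaluation.

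The inputs and the output of $A$ are its *sockets*. Splitting the sockets into two groups flattens the coefficients of $A$ into a matrix. If we place the sockets at the leaves of a tree with internal degree three, then every edge gives such a split. The *socket-width* $w(A)$ is the largest rank of the resulting matrices, minimized over all trees.

### 1.2 Our results

We give a new proof of the general lower bound of [2]. Numbering and comparisons refer to the arXiv version of that paper.

**Theorem 1.1** ([2, Theorem 1.4]). *Every multilinear map $A$, over any field, satisfies $c(A)\ge w(A)$.*

We also prove all the concrete lower bounds that [2] draws from it.

**Theorem 1.2** ([2, Theorem 1.2]). *The cost is at least*

1. *$n^{\operatorname{bw}(P)}$ for counting homomorphisms from a hypergraph $P$ to a host on $n$ vertices, $n^{\lceil 2v/3\rceil}$ for counting $v$-cliques with $v\ge3$, and $n^v$ for counting $d$-uniform $v$-hypercliques with $v>d\ge3$;*
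2. *$\max(n^\ell,n^{\lceil\ell/2\rceil}r)$ for the Kruskal operator of $\ell$ matrices of shape $n\times r$;*
3. *$\binom{n}{\lceil n/3\rceil}$ for the determinant and the permanent of an $n\times n$ matrix, $n\ge2$.*

The proofs of these two theorems use no outside results. With Schönhage's asymptotic sum inequality, the same argument also gives the following bound, which we have not seen stated before. Here $\omega$ is the exponent of matrix multiplication over the ground field.

**Theorem 1.3.** *For $v\ge3$, the cost of counting $v$-cliques in an $n$-vertex graph is at least $n^{\omega v/3}$.*

Thus, for $v$ divisible by $3$, no tensor network improves on the exponent of Nešetřil and Poljak [8]. The bounds of [2] give this conclusion only if $\omega=2$.

### 1.3 Overview of proof ideas

Suppose that a step contracts two tensors $Y_{ab}$ and $Z_{bd}$, and write $R_{ad}$ for the contribution of everything else in the network. The value of the network is
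$$\sum_{a,b,d}Y_{ab}\,Z_{bd}\,R_{ad}.$$
No input has been copied, so $Y$, $Z$, and $R$ depend on disjoint sets of sockets. Hence this sum is a rank decomposition, and its number of terms is by definition the cost of the step. All that remains is to record in a tree the order in which the inputs are merged.

The proof in [2, Section 6] bounds the rank by the *size of an intermediate tensor*, which requires keeping track of how indices cross a cut. That proof reduces maps to forms and normalizes executions to binary ones. It then contracts the network afresh into four vertices, sorts the indices into four classes, and builds two matrices whose product is the flattening.

We count the *terms of a step* instead. All indices of the step are fixed at once, so it does not matter where they lead, and none of these constructions is needed. We also keep $Y$ and $Z$ as separate factors, which is the source of Theorem 1.3.

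### 1.4 Earlier and related work

**Tensor networks.** The closest work is [2]. The model, socket-width, and the idea of reading a tree off an execution all come from there. So do the diagonal submatrices in Section 6, which follows [2, Section 7] in a more compact form. Our main simplification is Section 5.

For networks on ordinary graphs, it is well known that a cut bounds the rank of a flattening; see Cui et al. [5]. Ranks along a tree also govern the hierarchical format of Hackbusch and Kühn [7], recently used for Boolean functions by de Colnet and Szeider [6]. Robertson and Seymour [10] introduced branchwidth and determined it for complete graphs.

**Arithmetic complexity.** Lemma 5.1 is in the spirit of Strassen's correspondence between bilinear computations and rank decompositions [12]. The rank argument for the determinant and permanent goes back to Nisan [9].

Unrestricted circuits for tensors of higher order are studied by Brand et al. [3]. Alman et al. [1] recently obtained circuits of size $O(n^{v-\epsilon})$ for $(v-1)$-uniform $v$-hypercliques, by adding up products that split the sockets in different ways. In a tensor network, all terms of a step split the sockets in the same way, and this is the property our proof uses.

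### 1.5 Organization of this paper

Sections 2–4 contain definitions. Section 5 proves Theorem 1.1, and Section 6 proves Theorems 1.2 and 1.3. Appendix A, on which nothing else depends, proves a converse for Kronecker powers and recovers the upper bounds of [2] for homomorphisms and cliques. We do not revisit the other upper bounds of [2].

## 2 Preliminaries

We fix a field $\mathbb F$ and write $[n]=\{1,\dots,n\}$.

### 2.1 Tensors and multilinear maps

A *mode* $e$ is an index with a finite nonempty range $J(e)$. For a set $E$ of modes, the elements of $J(E)=\prod_{e\in E}J(e)$ are called *positions*. The empty set of modes has exactly one position. A *tensor* on $E$ is a function $T\colon J(E)\to\mathbb F$. If $h$ is a position of a larger set of modes, then $T_h$ denotes the entry at the restriction of $h$.

Let $\ell\ge1$ and consider an $\ell$-linear map
$$A\colon\mathbb F^{J(E_1)}\times\dots\times\mathbb F^{J(E_\ell)}\to\mathbb F^{J(E_0)}.$$
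The disjoint sets of modes $E_0,\dots,E_\ell$ are its *sockets*, which we refer to by their numbers. Only the output socket $E_0$ may be empty, and in that case $A$ is a *form*. The *tensor of $A$* is
$$T_A(x)=A(e_{x_1},\dots,e_{x_\ell})_{x_0},\qquad x_k\in J(E_k),$$
where $e_{x_k}$ is a standard basis vector. For a set $S$ of sockets, we write $x_S=(x_k)_{k\in S}$.

### 2.2 Rank

Let $S_1,\dots,S_p\subseteq[\ell]$ be disjoint and possibly empty. Let $S_0$ consist of all other sockets, including $0$. We write $\operatorname{rk}(S_1,\dots,S_p)$ for the least $r$ that admits an identity
$$T_A(x)=\sum_{t=1}^{r}f_{t,0}(x_{S_0})\,f_{t,1}(x_{S_1})\cdots f_{t,p}(x_{S_p}).$$
Thus $\operatorname{rk}(S)$ is the rank of the *flattening* matrix with rows $x_S$ and columns given by the other coordinates. Likewise, $\operatorname{rk}(S,S')$ is the tensor rank of a three-way flattening. Merging groups, $S_0$ included, cannot increase the rank, since we may multiply the corresponding factors together.

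### 2.3 Socket trees

A *socket tree* is a tree whose leaves are $0,1,\dots,\ell$ and whose other nodes have degree three. We hang it from the leaf $0$ and call the neighbor of $0$ the *top* node. The *cluster* $L(y)\subseteq[\ell]$ of a node $y\neq0$ is the set of leaves at or below $y$. The edge above $y$ separates $L(y)$ from the other sockets. The *socket-width* is therefore
$$w(A)=\min_{\text{socket trees}}\ \max_{y\ne0}\ \operatorname{rk}(L(y)).$$
For a form with $\ell\ge2$ one may prefer to delete the leaf $0$ and suppress its neighbor. This creates no new splits, so Theorem 1.1 covers that convention too.

## 3 Examples of multilinear maps

### 3.1 Determinant and permanent

Both are $n$-linear forms in the rows of an $n\times n$ matrix. For both, $T_A(x)\ne0$ exactly when $(x_1,\dots,x_n)$ is a permutation of $[n]$.

### 3.2 Pattern maps

Let $U$ be a finite set of variables, where $a\in U$ ranges over $[n_a]$. Let $P_1,\dots,P_\ell$ be nonempty sets with union $U$, and let $P_0\subseteq U$. The associated *pattern map* is
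$$A(X^{(1)},\dots,X^{(\ell)})_{x_0}=\sum_{\sigma:\ \sigma|_{P_0}=x_0}\ \prod_{k=1}^{\ell}X^{(k)}_{\sigma|_{P_k}},$$
where $\sigma$ runs over assignments to $U$. Socket $k$ has its own mode for each variable in $P_k$. We have $T_A(x)=1$ if $x_0,\dots,x_\ell$ agree on all common variables, and $T_A(x)=0$ otherwise.

A set $S$ of sockets *covers* the variables in $\bigcup_{k\in S}P_k$. We write $\partial S$ for the set of variables covered both by $S$ and by its complement in $\{0,\dots,\ell\}$.

**Homomorphism-counting forms.** Let $P_1,\dots,P_\ell$ be the hyperedges of a hypergraph $P$ without isolated vertices. Taking $P_0=\emptyset$ and all $n_a=n$ gives the *$P$-linear form of order $n$*. As in [2], counting homomorphisms means evaluating this form, and counting cliques or hypercliques is the case of complete $P$.

A *branch decomposition* of $P$ is a tree with leaves $1,\dots,\ell$ and internal degree three. Its width is the maximum of $|\partial S|$ over the splits $(S,[\ell]\setminus S)$ given by its edges, or $0$ if $\ell=1$. The *branchwidth* $\operatorname{bw}(P)$ is the least such width.

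**Kruskal operator.** Take variables $i_1,\dots,i_\ell\in[n]$ and $j\in[r]$. Put $P_k=\{i_k,j\}$ for $k\in[\ell]$, and $P_0=\{i_1,\dots,i_\ell\}$.

## 4 Tensor networks

The definitions in this section are those of [2, Section 4].

### 4.1 Networks and contractions

A *tensor network* has a finite set $E$ of modes, a *boundary* $B\subseteq E$, and a finite set of vertices. Each vertex $u$ carries a tensor $T(u)$ on a subset of $E$, the modes *incident* to $u$. Every mode is incident to at least one vertex. The *value* of the network is the tensor on $B$ whose entry at $i$ is
$$\sum_{h\in J(E):\ h|_B=i}\ \prod_u T(u)_h.\tag{1}$$

Let $W$ be a nonempty set of vertices, and let $M$ be the set of modes incident to at least one of them. To *contract* $W$, multiply its tensors, and sum out and delete the modes of $M$ that are neither in $B$ nor incident to a vertex outside $W$. A single vertex carrying the result replaces $W$. The *cost* of this step is $|J(M)|$. The deleted modes occur in no other factor of (1), so by distributivity the value does not change.

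An *execution* is a sequence of contractions that ends with one vertex and only boundary modes. Its cost is the largest cost of a step.

### 4.2 Cost of a multilinear map

Take a network with boundary $E_0\cup\dots\cup E_\ell$ and value $T_A$. For each $k\in[\ell]$, add a *socket vertex* carrying the input $X^{(k)}$ on the modes $E_k$, and remove $E_k$ from the boundary. The result is a *realization* of $A$. It has at least two vertices, boundary $E_0$, and value $A(X^{(1)},\dots,X^{(\ell)})$. The *cost* $c(A)$ is the least cost of an execution of a realization.

## 5 A lower bound for the cost of a multilinear map

Fix an execution of a realization of $A$. Label the $k$th socket vertex by $\{k\}$ and all other vertices by $\emptyset$. When vertices are contracted, give the new vertex the union of their labels. At all times, the labels $S(u)$ are disjoint with union $[\ell]$, and the tensor at $u$ depends only on the inputs in $S(u)$.

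**Lemma 5.1.** *If a step contracts $W=\{u_1,\dots,u_p\}$ at cost $c$, then $\operatorname{rk}(S(u_1),\dots,S(u_p))\le c$.*

*Proof.* Run the execution on the inputs $e_{x_1},\dots,e_{x_\ell}$ and stop just before the step. The value of the network at $x_0$ is $T_A(x)$. Let $M$ be the set of modes incident to $W$, and group the terms of (1) by $j=h|_M$:
$$T_A(x)=\sum_{j\in J(M)}T(u_1)_j\cdots T(u_p)_j\ \Biggl(\ \sum_{h:\ h|_M=j,\ h|_B=x_0}\ \prod_{u\notin W}T(u)_h\Biggr).$$
For fixed $j$, the factor $T(u_i)_j$ is a function of $x_{S(u_i)}$, and the bracket is a function of the remaining coordinates. There are $|J(M)|=c$ terms. ∎

The next theorem contains Theorem 1.1, which is its first inequality applied to an execution of minimum cost.

**Theorem 5.2.** *If a realization of $A$ has an execution of cost $c$, then some socket tree satisfies*
$$\operatorname{rk}(L(y))\le c\ \text{ for all nodes } y\ne0,\qquad \operatorname{rk}(L(y),L(z))\le c\ \text{ for all siblings } y,z.$$

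*Proof.* Start with $\ell$ one-leaf trees, one for each socket vertex. At each step, join the trees of the contracted vertices two at a time, in any order, under new roots. A vertex with a nonempty label thus always has a tree with that label as its leaf set. At the end, attach the leaf $0$ to the root of the one remaining tree.

Any two siblings were joined during some step, and their clusters are unions of labels of vertices contracted in that step. Lemma 5.1 and merging of groups give both inequalities for them. The only node without a sibling is the top node. Its cluster $[\ell]$ is the union of the labels contracted in the last step, so Lemma 5.1 applies to it too. ∎

## 6 Lower bounds for socket-width

Throughout this section we fix an arbitrary socket tree and find a cluster $S$ with $\operatorname{rk}(S)$ large. By Theorem 1.1, this proves Theorem 1.2.

### 6.1 Determinant and permanent

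**Lemma 6.1.** *For $n\ge2$, both forms have socket-width at least $\binom n{\lceil n/3\rceil}$.*

*Proof.* Let $S$ be a minimal cluster of size at least $n/3$. It is a singleton or the union of two clusters of size less than $n/3$, so $|S|\le2n/3$.

For each $Q\subseteq[n]$ of size $|S|$, choose a row of the flattening that lists $Q$ and a column that lists $[n]\setminus Q$. The row of $Q$ and the column of $Q'$ form a permutation exactly when $Q=Q'$. This is a nonsingular diagonal submatrix, so $\operatorname{rk}(S)\ge\binom n{|S|}\ge\binom n{\lceil n/3\rceil}$. ∎

### 6.2 Pattern maps

**Lemma 6.2.** *For a pattern map and $S\subseteq[\ell]$, we have $\operatorname{rk}(S)\ge\prod_{a\in\partial S}n_a$.*

*Proof.* Consider the assignments $\sigma$ that equal $1$ outside $\partial S$. Each determines a row and a column of the flattening, by restriction to the sets $P_k$. The row of $\sigma$ and the column of $\sigma'$ agree on all common variables exactly when $\sigma=\sigma'$. This gives an identity submatrix of the required size. ∎

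**Homomorphisms.** For $\ell\ge2$, deleting the leaf $0$ and suppressing its neighbor turns the socket tree into a branch decomposition. Hence some cluster has $|\partial S|\ge\operatorname{bw}(P)$, which also holds trivially for $\ell=1$. Lemma 6.2 gives the bound $n^{\operatorname{bw}(P)}$.

**Kruskal operator.** The top cluster has $\partial[\ell]=\{i_1,\dots,i_\ell\}$, which gives $n^\ell$. For $\ell\ge2$, the larger cluster $S$ among the two children of the top node has $\lceil\ell/2\rceil\le|S|<\ell$. Then $\partial S=\{i_k:k\in S\}\cup\{j\}$, which gives $n^{\lceil\ell/2\rceil}r$. For $\ell=1$, the first step that involves the input already costs at least $nr$.

**Cliques and hypercliques.** The remaining two bounds follow from Lemma 6.2 and the next lemma.

**Lemma 6.3.** *Let $P$ be the complete $d$-uniform hypergraph on $v>d\ge2$ vertices. There are sibling clusters $S_1,S_2$ such that, with $S_0$ the set of remaining sockets, the following hold.*

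1. *Every variable is covered by at least two of $S_0,S_1,S_2$. Consequently, one of the clusters $S_1$, $S_2$, $S_1\cup S_2$ has $|\partial S|\ge\lceil2v/3\rceil$.*
2. *If $d\ge3$, then $|\partial(S_1\cup S_2)|=v$.*

*Proof.* Take a minimal cluster that covers all variables. Since $d<v$, it is not a singleton, so it is the union of two sibling clusters $S_1,S_2$. By minimality, $S_i$ misses some variable $a_i$ for $i=1,2$.

Any variable $a$ is covered by $S_i$ for some $i\in\{1,2\}$. A hyperedge containing $a$ and $a_i$ lies outside $S_i$, so a second group covers $a$. Hence $a$ lies in at least two of $\partial S_1$, $\partial S_2$, and $\partial S_0=\partial(S_1\cup S_2)$. The sizes of these three sets therefore sum to at least $2v$.

If $d\ge3$, then for every $a$ some hyperedge contains $a$, $a_1$, and $a_2$. This hyperedge lies in $S_0$, so $S_0$ also covers all variables. ∎

This completes the proof of Theorem 1.2.

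### 6.3 A sharper bound for cliques

We now use the second inequality of Theorem 5.2. Write $\langle n_1,n_2,n_3\rangle$ for the tensor of multiplying an $n_1\times n_2$ matrix by an $n_2\times n_3$ matrix.

**Lemma 6.4.** *Consider a $P$-linear form of order $n$ and a partition $S_0,S_1,S_2$ of its sockets with $0\in S_0$. Let $\eta$ variables be covered by all three groups. Let $\alpha,\beta,\gamma$ count, for each of the three pairs of groups, the variables covered by exactly that pair. Then $\operatorname{rk}(S_1,S_2)$ is the rank of the direct sum of $n^\eta$ copies of $\langle n^\alpha,n^\beta,n^\gamma\rangle$.*

*Proof.* If a position $x_{S_i}$ gives two different values to one variable, its slice of the three-way flattening is zero. The other positions are assignments to the variables covered by $S_i$. Two of these give equal slices if they differ only in variables that no other group covers.

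Deleting zero slices and repeated slices preserves rank. What remains has entry $1$ when the three assignments agree on shared variables, and $0$ otherwise. This is one copy of $\langle n^\alpha,n^\beta,n^\gamma\rangle$ for each assignment to the $\eta$ variables common to all groups. ∎

*Proof of Theorem 1.3.* We use Schönhage's asymptotic sum inequality ([11]; see also [4, Chapter 15]) in the following form. Over any field, the direct sum of $h$ copies of $\langle n_1,n_2,n_3\rangle$ has rank at least $h(n_1n_2n_3)^{\omega/3}$.

Apply Lemma 6.3 to the tree from Theorem 5.2. For the resulting siblings, $\eta+\alpha+\beta+\gamma=v$. By Lemma 6.4 and $\omega\le3$,
$$c(A)\ \ge\ \operatorname{rk}(S_1,S_2)\ \ge\ n^{\eta+\omega(\alpha+\beta+\gamma)/3}\ \ge\ n^{\omega v/3}.\qquad∎$$

## Appendix A. Upper bounds on cost

Theorem 5.2 has a converse for Kronecker powers. The power $A^{\otimes m}$ has $m$ copies of the modes in each socket, and its tensor is $\prod_{i=1}^mT_A(x^i)$. The construction below uses the nested subspaces of [7]. It applies one matrix at a time, as in Yates's algorithm [13] and in [2, Theorem 5.1].

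**Theorem A.1.** *Fix a socket tree for $A$. Let $N$ be an integer that bounds $|J(E_k)|$ for every socket $k$ and $\operatorname{rk}(L(y),L(z))$ for all siblings $y,z$. Then, for every $m\ge1$, some realization of $A^{\otimes m}$ has an execution of cost at most $N^{m+1}$ with $O(\ell m)$ steps.*

*Proof.* For a node $y\ne0$, let $V_y$ be spanned by the functions of $x_{L(y)}$ obtained from $T_A$ by fixing all other coordinates. Working upwards, we construct a list $F_y$ of functions of $x_{L(y)}$ whose span contains $V_y$. At a leaf, take the indicator functions of the positions.

At a node $y$ with children $z,z'$, write
$$T_A=\sum_{t=1}^Nf_t\,g_t\,h_t,$$
where $f_t$ depends on $x_{L(z)}$, $g_t$ on $x_{L(z')}$, and $h_t$ on the rest. A linear projection onto $V_z$, applied to the dependence on $x_{L(z)}$, leaves $T_A$ unchanged. We may therefore assume $f_t\in V_z$, and similarly $g_t\in V_{z'}$. Then $(f_t)_t=M_zF_z$ and $(g_t)_t=M_{z'}F_{z'}$ for constant matrices $M_z,M_{z'}$.

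Put $F_y=(f_tg_t)_t$. Fixing the coordinates outside $L(y)$ turns each $h_t$ into a scalar, so the span of $F_y$ contains $V_y$. At the top node $y$, choose $M_y$ with $M_yF_y=(T_A(x_0,\cdot))_{x_0}$.

Now give each leaf $k$ the modes $E_k$, and give each internal node one mode of length $N$. For each $y\ne0$, place $M_y$ on a vertex incident to the modes of $y$ and of its parent. Unfolding the recursion shows that this network has value $T_A$. Thus $m$ disjoint copies of it, with socket vertices attached, realize $A^{\otimes m}$.

Execute this network upwards. On reaching $y$, we hold one tensor on the $m$ copies of the modes of $y$. Contract it with the $m$ copies of $M_y$, one at a time. The $i$th step involves copies $i,\dots,m$ of the modes of $y$ and copies $1,\dots,i$ of the modes of its parent, so it costs at most $N^{m+1}$. When two siblings are finished, contract their results at cost $N^m$. ∎

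In the next statement, as in [2], we pad $n$ to a power of a constant $q$ and split each index into base-$q$ digits. The lower bounds above depend only on $T_A$, so they apply however the sockets are split into modes.

**Corollary A.2** ([2, Section 5]). *Fix $\epsilon>0$ and a $d$-uniform hypergraph $P$. The $P$-linear form of order $n$ can be evaluated in $O(\log n)$ steps of cost $O(n^d+n^{(\omega+\epsilon)\operatorname{bw}(P)/2})$. For $P=K_v$ with $v\ge3$, steps of cost $O(n^{(\omega+\epsilon)\lfloor v/3\rfloor+(v\bmod3)})$ suffice.*

*Proof.* We may assume $\theta=\omega+\epsilon\le3$. Choose $q\ge2$ such that $\langle q,q,q\rangle$ has rank at most $q^\theta$ [4, Proposition 15.1]. The form of order $q^m$ is the $m$th Kronecker power of the form of order $q$. By Theorem A.1, it suffices to bound the three-way ranks at order $q$, since the input sockets have size $q^d$.

At an internal node, apply Lemma 6.4 with $\alpha\le\beta\le\gamma$. Cutting the matrices into square blocks of side $q^\alpha$ bounds the rank by $q^\lambda$, where
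$$\lambda=\eta+\beta+\gamma+(\theta-2)\alpha=(\eta+\alpha+\beta+\gamma)-(3-\theta)\alpha.$$

For general $P$, attach the leaf $0$ to an optimal branch decomposition, subdividing an edge if there is one. The sum $\eta+\beta+\gamma$ equals $|\partial S|$ for one of the three branches $S$, so it is at most $\operatorname{bw}(P)$. Also $\alpha\le\operatorname{bw}(P)/2$. Hence $\lambda\le\theta\operatorname{bw}(P)/2$.

For $K_v$, put $s=\lfloor v/3\rfloor$ and choose disjoint sets $Q_1,Q_2,Q_3$ of $s$ variables each. Assign each edge to a class $i$ such that the edge avoids $Q_i$. Take a socket tree with a node whose three branches are these classes, with the leaf $0$ added to any one of them.

At this node, each variable of $Q_i$ is covered by exactly the two classes other than $i$. So $\alpha\ge s$ and $\lambda\le v-(3-\theta)s$. At any other node, the edges in two of the branches all lie in one class. At most $v-s$ variables are then shared, so $\lambda\le v-s$. In both cases $\lambda\le\theta s+(v\bmod3)$. ∎
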